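# Work fluctuations and condensation in finite-time stochastic resetting without equilibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle can be reset by switching on a trap for a finite time. The full statistics of the resulting work have been known only when the particle equilibrates during every reset. We remove this assumption. For arbitrary potentials and durations we give an exact operator expression for the moment generating function. For concentric harmonic traps and Poissonian resetting we evaluate it as a continued fraction, for any distribution of the reset duration. When both traps confine, we prove a large deviation principle, including for non-Poissonian protocols, and show that the fluctuation theorem holds at every value of the work. We obtain the tails of the rate function exactly, together with a necessary and sufficient condition for a condensation transition and its critical point. Condensation is re-entrant in the resetting rate, and the equilibration assumption can give the wrong tails however long the trap is on.

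## I. Introduction

Stochastic resetting produces non-equilibrium steady states and can speed up searches [1,2]. In the laboratory, a colloid is reset by an optical trap that acts for a finite time [3]. Each switch of the trap exchanges a random amount of work with the particle, so resetting has a fluctuating cost.

Olsen, Gupta, Mori and Krishnamurthy [4] calculated the moment generating function of this work, assuming that every reset ends in the Boltzmann state of the trap. Successive cycles are then independent. Without the assumption they obtained only the mean. They left open the full distribution, the fluctuation theorems, and whether the condensation transition found for instantaneous resetting [5] has a finite-time counterpart.

The mean dissipation in fluctuating potentials is known for Markovian switching [6] and, in harmonic traps, for general waiting times [7]. Herber, Gupta and Krishnamurthy [8] recently obtained the work statistics of one switch acting on $N$ correlated particles, and posed the large deviations for a series of switches as a problem. Work generating functions are also known for a prescribed stiffness protocol [9], for a trap with a fluctuating centre [10], and for a randomly driven two-level system [11]. Condensation has been found for the displacement under a switching diffusivity [12].

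In this paper we treat a random series of switches and keep all correlations between cycles. The main step is an exact representation of the harmonic problem by positive $2\times2$ matrices. These matrices become triangular at the edge of the domain of the generating function, which makes the tails solvable. All results are analytical.

Section II defines the model. Section III derives the generating function for arbitrary potentials, and Sec. IV evaluates it for harmonic traps. Section V obtains the rate function and the condensation criterion. Section VI compares these results with the equilibrated theory, and Sec. VII concludes.

## II. General theory

We use the protocol of Ref. [4], with temperature and friction set to one. An overdamped particle in $d$ dimensions alternates between an exploration phase (EP) in a potential $U$ and a resetting phase (RP) in a potential $V$. For $N$ independent particles subject to the same switches, $d$ is the total number of coordinates.

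The durations $T_j$ of the EPs and $\tau_j$ of the RPs are independent, with distributions $f$ and $h$ and survival probabilities $g$ and $H$. The $n$th cycle ends at $t_n=\sum_{j\le n}(T_j+\tau_j)$. The particle starts from $p_{\rm eq}\propto e^{-V}$, and the first EP begins at time zero.

Let $\Delta=U-V$. Switching the trap off at position $x$ costs work $\Delta(x)$, and switching it on costs $-\Delta(x)$. The total up to time $t$ is $W$, and $C(k,t)=\langle e^{kW}\rangle$. A tilde denotes the Laplace transform in time. The main result of Ref. [4] is

$$
\tilde C_{\rm eq}(k,s)=\frac{\tilde\psi_0(k,s)+\tilde H(s)\tilde I(k,s)}{1-\tilde h(s)\tilde I(k,s)}, \tag{1}
$$

where $\psi_0=g(t)\langle e^{k\Delta}\rangle_{\rm eq}$, and $I(k,t)$ is $f(t)$ times the generating function of one exploration of length $t$ started from $p_{\rm eq}$.

## III. Work fluctuations

### A. Generating function

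Without equilibration, the protocol still renews after each cycle, but the position must be carried along. Let $P^U_t$ and $P^V_t$ be the backward propagators in the two potentials. One exploration, including its two switches, is described by

$$
\mathcal S_T=e^{k\Delta}P^U_Te^{-k\Delta}.
$$

Let $\chi(x,t)$ be the generating function for a start at $x$. At time $t$ the first cycle is in its EP, in its RP, or complete. This gives the Markov renewal equation

$$
\chi(t)=g(t)e^{k\Delta}+\int_0^t\! dT f(T)\,\mathcal S_T\Big[H(t-T)+\int_0^{t-T}\! d\tau\,h(\tau)P^V_\tau\chi(t-T-\tau)\Big].
$$

Define $\mathcal F=\int_0^\infty dT f(T)e^{-sT}\mathcal S_T$ and $\mathcal H=\int_0^\infty d\tau\,h(\tau)e^{-s\tau}P^V_\tau$. Taking the Laplace transform and iterating yields

$$
\tilde C(k,s)=\sum_{n\ge0}\Big\langle(\mathcal F\mathcal H)^n\big[\tilde g(s)e^{k\Delta}+\tilde H(s)\,\mathcal F1\big]\Big\rangle_{\rm eq}. \tag{2}
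$$

For imaginary $k$ and $s>0$ the series converges, because $\|\mathcal F\mathcal H\|_\infty\le\tilde f(s)\tilde h(s)<1$. For real $k$ all terms are positive, so the identity also holds when both sides are infinite.

Equilibration replaces $P^V_\tau$ by the projector $\Pi=\langle\,\cdot\,\rangle_{\rm eq}$. Since $\langle\mathcal F1\rangle_{\rm eq}=\tilde I$, Eq. (2) then reduces to Eq. (1).

### B. Accuracy of the equilibration assumption

Suppose that both partition functions $Z_U,Z_V$ are finite. Let every RP last $\theta\tau_{\rm rel}$, where $1/\tau_{\rm rel}$ is the spectral gap in $V$, and take $-1<k<0$.

Multiplication by $e^{-k\Delta}$ is an isometry from $L^{1/|k|}(e^{-V}dx)$ onto $L^{1/|k|}(e^{-U}dx)$. Hence $\mathcal S_T$ is a contraction on $L^{1/|k|}(p_{\rm eq})$, as are $P^V_\tau$ and $\Pi$. In this space $e^{k\Delta}$ has norm $(Z_U/Z_V)^{|k|}$.

The difference $P^V_\tau-\Pi$ has norm at most $e^{-\theta}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$. We interpolate by the Riesz–Thorin theorem and replace the propagators by $\Pi$ one at a time. The result is

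$$
|C-C_{\rm eq}|\le2\langle n_t\rangle\max\{1,(Z_U/Z_V)^{|k|}\}\,e^{-2\theta\min(|k|,1-|k|)}, \tag{3}
$$

where $n_t$ is the number of completed resets. Equation (1) is therefore exponentially accurate in this range of $k$. The tails of the work are governed by other values of $k$, and Sec. VI shows that Eq. (1) can fail there.

## IV. Harmonic traps

From now on $U=\lambda_U|x|^2/2$ and $V=\lambda_V|x|^2/2$, with $0\le\lambda_U<\lambda_V$. We set

$$
b=\frac d2,\quad \delta=\lambda_V-\lambda_U,\quad k_c=\frac{\lambda_U}{\delta},\quad q=\frac{k(k+1)\delta^2}{\lambda_V},\quad p=\lambda_U-q .
$$

Since $\lambda_Vp=(\lambda_U-k\delta)(\lambda_V+k\delta)$, we have $p>0$ exactly on the interval

$$
\mathcal D=(-1-k_c,\;k_c).
$$

### A. Fixed switching times

For given switching times, the density of one coordinate weighted by $e^{kW}$ stays Gaussian [9]. Write its mass as $m^{-1/2}$ and its variance as $y/m$. Initially $m=1$ and $y=1/\lambda_V$. The evolution is linear in these variables:

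$$
\begin{aligned}
&\dot m=0,\quad \dot y=2m-2\lambda y &&\text{at constant stiffness }\lambda,\\
&m\to m-k(\lambda'-\lambda)y,\quad y\to y&&\text{at a switch }\lambda\to\lambda'.
\end{aligned} \tag{4}
$$

We now substitute

$$
\lambda_Vy=u_1+(\lambda_V+k\delta)u_2,\qquad
m=\begin{cases}u_1+pu_2&\text{(RP)},\\ (1+k\delta/\lambda_V)(u_1+\lambda_Uu_2)&\text{(EP)}.\end{cases} \tag{5}
$$

Direct insertion shows that Eq. (4) holds if $u$ is continuous, starts from $(1,0)$, and obeys

$$
\begin{aligned}
\dot u_1&=-2\lambda_Uu_1,&\dot u_2&=2u_1&&\text{(EP)},\\
\dot u_1&=2\lambda_Vp\,u_2,&\dot u_2&=-2\lambda_Vu_2&&\text{(RP)}.
\end{aligned} \tag{6}
$$

For $k\in\mathcal D$ the components of $u$ stay non-negative, so $m,y>0$ and all Gaussian integrals converge. The $d$ coordinates are independent once the protocol is fixed. Thus

$$
C(k,t)=\langle m^{-b}\rangle, \tag{7}
$$

where only the switching times remain to be averaged. Equation (6) depends on $k$ only through $k(k+1)$.

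### B. Poissonian resetting

Let $f(T)=re^{-rT}$, with $h$ arbitrary, and take $-1<k<0$ and $s>0$. Such an interval of $k$ determines the distribution of $W$.

Put $m_V=u_1+pu_2$ and $\zeta=u_2/m_V\in[0,1/p)$. In an RP, $m_V$ is constant and $\zeta$ decays at rate $2\lambda_V$. In an EP, $\dot m_V=-2qu_1\ge0$, so $m_V\ge1$ at all times. Equation (6) also gives, in an EP,

$$
\frac{d}{dt}\big(m_V^{-b}\zeta^j\big)=2m_V^{-b}\Big\{j\zeta^{j-1}+[(j+b)q-jp]\zeta^j-(j+b)pq\,\zeta^{j+1}\Big\}.
$$

Let $\nu_j(s)$ be the Laplace transform of $\langle m_V^{-b}\zeta^j\,\mathbf 1_{\rm EP}\rangle$. Trajectories leave the EP at rate $r$. They return after a time $\tau$, with $\zeta^j$ multiplied by $e^{-2j\lambda_V\tau}$. Therefore

$$
D_j\nu_j-2j\nu_{j-1}+2(j+b)pq\,\nu_{j+1}=\delta_{j0}, \tag{8}
$$

$$
D_j=s+r\big[1-\tilde h(s+2j\lambda_V)\big]+2jp-2(j+b)q .
$$

The solution is $\nu_j=2^jj!\,R_0R_1\cdots R_j$, where

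$$
R_j=\cfrac{1}{D_j+\cfrac{4(j+1)(j+b)pq}{D_{j+1}+\cfrac{4(j+2)(j+1+b)pq}{D_{j+2}+\cdots}}}. \tag{9}
$$

To see that the continued fraction selects the right solution, consider $p^j\nu_j\in(0,1/s]$. Since $q<0$, Eq. (8) for these numbers is the backward equation of a birth–death process. Its birth rate is $2(j+b)|q|$, its death rate is $2jp$, and its killing rate is at least $s$. Truncating Eq. (9) at level $J$ amounts to setting $\nu_{J+1}=0$. This changes $p^j\nu_j$ by at most $s^{-1}\langle e^{-s\sigma}\rangle$, where $\sigma$ is the passage time from $j$ to $J+1$. Linear rates cannot cause an explosion, so the error vanishes as $J\to\infty$.

Trajectories ending in an RP contribute $r\tilde H\nu_0$ to $\tilde C$. For the others we use $u_1+\lambda_Uu_2=m_V(1+q\zeta)$ and expand $(1+q\zeta)^{-b}$, which gives a series of positive terms. With $(b)_j=b(b+1)\cdots(b+j-1)$,

$$
\boxed{\;\tilde C(k,s)=r\tilde H(s)R_0+\Big(1+\frac{k\delta}{\lambda_V}\Big)^{-b}\sum_{j\ge0}(b)_j(-2q)^jR_0R_1\cdots R_j\;} \tag{10}
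$$

This is the first main result. It holds for any reset duration and includes free exploration, $\lambda_U=0$. Equation (1) corresponds to dropping $\tilde h(s+2j\lambda_V)$ for all $j\ge1$.

Each level of Eq. (9) carries a factor $q$, so every moment follows from a finite truncation. For $h$ with finite moments, the long-time cumulants follow by expanding the zero of $1/R_0$ about $s=q=0$. With $\hat r=r[1-\tilde h(2\lambda_V)]$, first order gives

$$
\mu_w\equiv\lim_{t\to\infty}\frac{\langle W\rangle}t=\frac{d\,\delta^2\,\hat r}{\lambda_V(1+r\langle\tau\rangle)(\hat r+2\lambda_U)},
$$

in agreement with Refs. [4,7]. For $\lambda_U=0$, second order gives

$$
\lim_{t\to\infty}\frac{{\rm Var}\,W}{t}=2\mu_w+\frac{4\lambda_V\mu_w}{\hat r}+\frac{r\langle\tau^2\rangle\mu_w^2}{1+r\langle\tau\rangle}.
$$

For free exploration, the variance thus diverges as the resets become short, although the mean stays finite.

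## V. Large deviations for arbitrary durations of the two phases

In this section $\lambda_U>0$. We assume that $f$ is a density, positive on $(0,\infty)$, and that $h$ is any distribution on $(0,\infty)$. We also assume that the sets of real $s$ on which $\tilde f$ and $\tilde h$ are finite are open. Exponential, gamma and half-Gaussian durations qualify, as does a fixed reset duration.

### A. Rate function and condensation

For real $\alpha$, define $s(\alpha)$ as the unique root of

$$
\tilde f\big(s-(d-\alpha)\lambda_U\big)\,\tilde h\big(s-\alpha\lambda_V\big)=1. \tag{11}
$$

The logarithm of the left side is jointly convex in $(\alpha,s)$ and decreasing in $s$, so $s(\alpha)$ is convex. It is positive on $[0,d]$. Let $\alpha_*$ minimize it on this interval, and put

$$
s_*=\min_{0\le\alpha\le d}s(\alpha).
$$

We write $\langle\cdot\rangle_*$ for the average over independent cycles with the normalized distribution

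$$
f(T)h(\tau)\,e^{-s_*(T+\tau)+(d-\alpha_*)\lambda_UT+\alpha_*\lambda_V\tau}.
$$

Finally, let $\ell_*=\langle T+\tau\rangle_*$, $A=e^{-2\lambda_UT}$ and $B=e^{-2\lambda_V\tau}$. The second main result has three parts.

**(i) Large deviation principle.** For $k\in\mathcal D$, the limit $\Lambda(k)=\lim_{t\to\infty}t^{-1}\ln C(k,t)$ exists and is analytic. The variable $W/t$ obeys a large deviation principle at speed $t$ on the whole real line, with rate function

$$
\mathcal I(w)=\sup_{k\in\mathcal D}[kw-\Lambda(k)].
$$

The Gallavotti–Cohen relation [13], $\mathcal I(-w)=\mathcal I(w)+w$, holds for every $w$.

**(ii) Tails.** As $w\to+\infty$,

$$
\mathcal I(w)=k_cw-s_*+o(1). \tag{12}
$$

**(iii) Condensation.** The rate function is analytic and strictly convex on the real line unless

$$
s(-2)<s(0)\qquad\text{or}\qquad s(d+2)<s(d). \tag{13}
$$

If either inequality holds, $\mathcal I$ is analytic and strictly convex for $|w|<w_c$, and equals $k_cw-s_*$ exactly for $w\ge w_c$. The critical point is

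$$
\boxed{\;w_c=\frac{d\,(\lambda_V^2-\lambda_U^2)}{2\lambda_U\lambda_V\,\ell_*}\;\frac{(F-1)(1-G)}{1-FG}\;} \tag{14}
$$

In the first case of Eq. (13), $\alpha_*=0$, $F=\langle A^{-1}\rangle_*$ and $G=\langle B\rangle_*$. In the second, $\alpha_*=d$, $F=\langle A\rangle_*$ and $G=\langle B^{-1}\rangle_*$.

The rest of this section proves these statements.

### B. A product of positive matrices

Put

$$
\varepsilon=\frac p{\lambda_U}=1-\frac{k(k+1)\delta^2}{\lambda_U\lambda_V}.
$$

This parameter is positive on $\mathcal D$ and vanishes at both ends. By Eq. (6), cycle $j$ multiplies $v=(u_1,\lambda_Uu_2)$ by

$$
\mathsf M_j=\begin{pmatrix}1&\varepsilon(1-B_j)\\0&B_j\end{pmatrix}\begin{pmatrix}A_j&0\\1-A_j&1\end{pmatrix}. \tag{15}
$$

Write $\mathsf P_n=\mathsf M_n\cdots\mathsf M_1$, $\|v\|=v_1+v_2$ and $c=\max(\varepsilon,1/\varepsilon)$, and let $e_1,e_2$ be the unit vectors. Two bounds hold for every protocol.

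* **(a)** A cycle, or part of one, changes $\|v\|$ by a factor in $[1/c,c]$. This is immediate from Eq. (15).
* **(b)** The ratio $\|\mathsf P_ne_2\|/\|\mathsf P_ne_1\|$ lies between $1$ and $\varepsilon$. To see this, multiply the row vector $(1,1)$ from the right by the factors in turn. An RP factor averages the ratio of its entries with $\varepsilon$. An EP factor averages the inverse ratio with $1$.

By (b), the quantities $\Xi_n=\langle e^{-st_n}\|\mathsf P_ne_1\|^{-b}\rangle$ satisfy $c^{-b}\le\Xi_{n+n'}/(\Xi_n\Xi_{n'})\le c^b$. Hence $\rho(\varepsilon,s)=\lim\Xi_n^{1/n}$ exists, and

$$
c^{-b}\le\Xi_n/\rho^n\le c^b\quad\text{for all }n. \tag{16}
$$

Appendix A shows that $\rho(\varepsilon,s)=1$ has a unique root $s=\Phi(\varepsilon)$, analytic for $\varepsilon>0$, and that

$$
C(k,t)\asymp e^{t\Phi(\varepsilon)}. \tag{17}
$$

Here $\asymp$ means equality up to factors bounded above and below uniformly in $t$. Thus $\Lambda(k)=\Phi(\varepsilon(k))=\Lambda(-1-k)$.

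The function $\Phi$ is a generalized Lyapunov exponent of negative order [14]. The limit $\varepsilon\to0$ resembles the one studied for the ordinary Lyapunov exponent by Derrida and Hilhorst and by Havret [15]. There too, moment conditions decide whether an expansion exists.

### C. Value at the edge

Differentiating Eq. (11) gives $s'(\alpha_*)=\langle\ln(A/B)\rangle_*/(2\ell_*)$. This is non-negative if $\alpha_*=0$, non-positive if $\alpha_*=d$, and zero otherwise. In every case,

$$
(1-\alpha_*/d)\langle\ln A\rangle_*+(\alpha_*/d)\langle\ln B\rangle_*=\max\{\langle\ln A\rangle_*,\langle\ln B\rangle_*\}\equiv\gamma_0 .
$$

Let $\mathcal A_n=A_1\cdots A_n$, $\mathcal B_n=B_1\cdots B_n$ and $\eta=s_*-\Phi(\varepsilon)$. For any function $X$ of the first $n$ cycles,

$$
\langle e^{-\Phi t_n}X\rangle=\big\langle e^{\eta t_n}\mathcal A_n^{(d-\alpha_*)/2}\mathcal B_n^{\alpha_*/2}X\big\rangle_* . \tag{18}
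$$

We bound $\eta$ from both sides.

First, $X_n=(\mathsf P_n)_{11}^{1-\alpha_*/d}\mathcal B_n^{\alpha_*/d}$ is supermultiplicative when blocks of cycles are joined. By (b) it is at most $c\|\mathsf P_ne_1\|$. Hence $\rho^n\le\langle e^{-st_n}X_n^{-b}\rangle$. At $s=\Phi$, Eq. (18) turns this into

$$
1\le\Big\langle e^{\eta t_n}\big[(\mathsf P_n)_{11}/\mathcal A_n\big]^{-(d-\alpha_*)/2}\Big\rangle_*\quad\text{for all }n. \tag{19}
$$

Since $(\mathsf P_n)_{11}\ge\mathcal A_n$, it follows that $\eta\ge0$.

Second, take $X=\|\mathsf P_ne_1\|^{-b}$ in Eq. (18) and apply Jensen's inequality. As $n\to\infty$, we find

$$
\eta\,\ell_*\le b\,[\gamma(\varepsilon)-\gamma_0],\qquad \gamma(\varepsilon)=\lim_{n\to\infty}\tfrac1n\langle\ln\|\mathsf P_ne_1\|\rangle_* . \tag{20}
$$

By (b) and subadditivity, $\gamma(\varepsilon)\le n^{-1}\langle\ln\|\mathsf P_n\|_{\rm op}\rangle_*$ for every $n$. Let $\varepsilon\to0$ at fixed $n$. The matrix $\mathsf P_n$ becomes triangular, with diagonal entries $\mathcal A_n,\mathcal B_n$ and remaining entry at most $\sum_{j<n}\mathcal A_j\mathcal B_n/\mathcal B_j$. By the law of large numbers, the bound then tends to $\gamma_0$ as $n\to\infty$. So $\eta\to0$, that is,

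$$
\Phi(0^+)=s_* . \tag{21}
$$

A similar minimization over a tilt gives the survival exponent of a branching process in a random environment [16].

### D. Slope at the edge

Assume first that $\alpha_*<d$, and set $F=\langle A^{-1}\rangle_*\in(1,\infty]$ and $G=\langle B\rangle_*$. Let $z_j=v_2/v_1$ after $j$ cycles. Cycle $j$ multiplies $v_1$ by $A_j+\varepsilon(1-B_j)(z_{j-1}+1-A_j)$, and $z_j$ equals $B_j(z_{j-1}+1-A_j)$ divided by this factor. By induction, $z_j$ is at most its value $z_j^0$ at $\varepsilon=0$. Define $Y_j$ alongside it:

$$
z_j^0=\frac{B_j}{A_j}(z^0_{j-1}+1-A_j),\qquad Y_j=\frac{1-B_j}{A_j}(z^0_{j-1}+1-A_j),\qquad z_0^0=0 .
$$

Then

$$
1+\varepsilon\sum_{j\le n}Y_j\;\le\;\frac{(\mathsf P_n)_{11}}{\mathcal A_n}\;\le\;\prod_{j\le n}(1+\varepsilon Y_j). \tag{22}
$$

The left inequality keeps the first two terms of a polynomial with non-negative coefficients.

By independence, $\langle z_j^0\rangle_*=FG\langle z^0_{j-1}\rangle_*+G(F-1)$. Hence $\langle Y_j\rangle_*$ increases to

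$$
Y=\begin{cases}\dfrac{(F-1)(1-G)}{1-FG},&FG<1,\\[2mm] \infty,&FG\ge1.\end{cases}
$$

Insert the left inequality of Eq. (22) into Eq. (19), and use $e^{\eta t_n}a\le e^{\eta t_n}-1+a$ for $0\le a\le1$. This gives

$$
\langle e^{\eta t_n}\rangle_*-1\ge\Big\langle1-\Big(1+\varepsilon\sum_{j\le n}Y_j\Big)^{-(d-\alpha_*)/2}\Big\rangle_* .
$$

The left side is $n\eta\ell_*[1+o(1)]$ as $\varepsilon\to0$. We divide by $n\varepsilon$, apply Fatou's lemma, and then let $n\to\infty$:

$$
\liminf_{\varepsilon\to0}\frac\eta\varepsilon\ge\frac{(d-\alpha_*)Y}{2\ell_*}. \tag{23}
$$

The slope is therefore infinite whenever $FG\ge1$. This includes every interior minimum $0<\alpha_*<d$, since there $FG=\langle B/A\rangle_*\ge e^{\langle\ln(B/A)\rangle_*}=1$.

If $FG<1$, then $\alpha_*=0$ and $\langle z_n^0\rangle_*$ is bounded. Since $\|\mathsf P_ne_1\|=(\mathsf P_n)_{11}(1+z_n)$, the right inequality of Eq. (22) gives $\gamma(\varepsilon)\le\gamma_0+\varepsilon Y$. Equations (20) and (23) now match:

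$$
\lim_{\varepsilon\to0}\frac\eta\varepsilon=\frac{bY}{\ell_*}. \tag{24}
$$

For $\alpha_*=0$ we have $FG=\tilde f\big(s(0)-(d+2)\lambda_U\big)\tilde h\big(s(0)+2\lambda_V\big)$. By Eq. (11), this is below one exactly when $s(-2)<s(0)$. Conversely, that inequality forces $\alpha_*=0$ by convexity.

It remains to treat $\alpha_*=d$. The change of variables $(v_1,v_2)\to(\varepsilon v_2,v_1)$ exchanges the forms of the two factors in Eq. (15). Shifting the cycles by one phase leaves $\rho$ unchanged, by (a) and (b). The preceding argument thus applies with $(f,A,\alpha)$ exchanged with $(h,B,d-\alpha)$. It gives the second case of Eq. (13), with the stated $F$ and $G$.

### E. From the generating function to the rate function

For a fixed protocol, $W$ is a quadratic form in finitely many Gaussian variables. Diagonalizing it gives

$$
W=\sum_i\mu_i\Gamma_i,\qquad m=\prod_i(1-k\mu_i), \tag{25}
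$$

with real $\mu_i$ and independent gamma variables $\Gamma_i$ of shape $b$ and unit scale.

All zeros of $m$ in $k$ are real. By Eq. (5), all zeros of $\|\mathsf P_ne_1\|$ in $\varepsilon$ are then real, and they are negative because its coefficients are non-negative. So $\Xi_n$ is jointly log-convex in $(\varepsilon,s)$, and $\Phi$ is convex. It is also non-increasing, analytic and not constant, since $\Phi(0^+)>0=\Phi(1)$. Therefore $\Phi'<0$, and

$$
\Lambda''=\Phi''\varepsilon'^2+\Phi'\varepsilon''>0 .
$$

Thus $\Lambda'$ maps $\mathcal D$ onto an interval $(-w_c,w_c)$, where $w_c=|\Phi'(0^+)\,\varepsilon'(k_c)|$ may be infinite. Since $|\varepsilon'(k_c)|=(\lambda_V^2-\lambda_U^2)/(\lambda_U\lambda_V)$, Sec. V D gives Eqs. (13) and (14). Equation (21) gives Eq. (12) and the linear branch, and $\Lambda(k)=\Lambda(-1-k)$ gives the symmetry of $\mathcal I$.

Finally, $\mathcal I$ is the true rate function. The Gärtner–Ellis argument [17] gives the upper bound on probabilities everywhere, and the lower bound at each $w=\Lambda'(k)$. Appendix B proves the lower bound for $|w|\ge w_c$. There the excess work $(|w|-w_c)t$ is supplied by a single term of Eq. (25), which plays the role of the condensate. This completes the proof.

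## VI. Comparison with equilibrated resets

Equilibration amounts to setting $B_j=0$ in Eq. (15) while keeping the durations $\tau_j$. The pole of Eq. (1) is then the root of

$$
\tilde h(s)\,\big\langle e^{-sT}[A+\varepsilon(1-A)]^{-b}\big\rangle=1. \tag{26}
$$

As $\varepsilon\to0$, this root tends to $s(0)$. The equilibrated theory thus predicts Eq. (12) with $s(0)$ in place of $s_*$. That prediction is exact when $\alpha_*=0$. Otherwise it overestimates the far tails by a factor exponentially large in $t$.

Consider Poissonian resetting with a fixed reset duration $\tau=\theta/\lambda_V$. Put $r_\alpha=r+s(\alpha)-(d-\alpha)\lambda_U$, which is the resetting rate under the tilt $\alpha$. Equation (11) becomes

$$
r_\alpha e^{\tau r_\alpha}=r\,e^{\tau[r-d\lambda_U+\alpha(\lambda_U+\lambda_V)]}. \tag{27}
$$

**Re-entrant condensation.** The two conditions (13) read

$$
r_0>a_+\equiv\frac{2\lambda_U}{1-e^{-2\theta}},\qquad r_d<a_-\equiv\frac{2\lambda_U}{e^{2\theta}-1}.
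$$

Both $r_0$ and $r_d$ increase with $r$. In terms of the Lambert function $\mathcal W$, define

$$
r_+=\frac1\tau\mathcal W\big(\tau a_+e^{\tau(a_++d\lambda_U)}\big),\qquad r_-=\frac1\tau\mathcal W\big(\tau a_-e^{\tau(a_--d\lambda_V)}\big).
$$

For every $\theta$ we have $0<r_-<r_+$. The work condenses for $r<r_-$ and for $r>r_+$, and does not condense in between.

By contrast, the root of Eq. (26) has a finite slope at $\varepsilon=0$ only if $r_0>2\lambda_U$. The equilibrated theory misses the low-rate phase entirely.

**Long resets.** At an interior minimum, $s'(\alpha_*)=0$ gives $r_{\alpha_*}=\lambda_U/\theta$. Equation (27) then yields

$$
s_*=\frac{\lambda_U\lambda_V}{\lambda_U+\lambda_V}\Big[d-\frac r{\lambda_U}+\frac{1+\ln(r\theta/\lambda_U)}{\theta}\Big].
$$

Let $r<d\lambda_U$ and $\theta\to\infty$ at fixed stiffnesses. The stationary point tends to $(d\lambda_U-r)/(\lambda_U+\lambda_V)\in(0,d)$, so this formula applies. Meanwhile $r_0\to0$, so $s(0)\to d\lambda_U-r$. Hence

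$$
\lim_{\theta\to\infty}\,[s(0)-s_*]=\frac{\lambda_U(d\lambda_U-r)}{\lambda_U+\lambda_V}>0 .
$$

The error in the tail asymptote survives arbitrarily long resets. This is consistent with Eq. (3), which concerns $-1<k<0$. The physical reason is that large work involves displacements too large to be erased in any fixed number of relaxation times.

## VII. Conclusion

We have obtained the work statistics of finite-time resetting without assuming equilibration. Equation (2) holds for arbitrary potentials, and Eq. (10) evaluates it for Poissonian resetting between concentric harmonic traps. For two confining traps and any number of particles, Eqs. (12)–(14) give the tails and the condensation transition in terms of the Laplace transforms of the two duration distributions. The fluctuation theorem remains valid in the condensed regime.

Three questions remain open. Our large deviation results require $\lambda_U>0$, so the tails for free exploration still have to be extracted from Eq. (10). Displaced traps are covered only by the general results of Sec. III. We have also not determined the order of the transition at $w_c$.

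## Appendix A: Derivation of Eq. (17)

**Analyticity.** We use a complex contraction argument in the spirit of Ruelle [18]. A cycle maps $z=v_2/v_1$ to $z'$ and multiplies $\|v\|$ by $\omega$, where

$$
\hat z=\frac{z+1-A}{A},\qquad \frac1{z'}=\frac{1/\hat z+\varepsilon(1-B)}{B},\qquad \omega=\frac{1+[B+\varepsilon(1-B)]\hat z}{1+\hat z}.
$$

For ${\rm Re}\,\varepsilon>0$ and $T,\tau>0$, the half-plane ${\rm Re}\,z>0$ is mapped into a compact subset of itself. Moreover, $\omega$ is bounded and bounded away from zero. These bounds on $\omega$ are uniform in $z,T,\tau$ and locally uniform in $\varepsilon$.

On bounded holomorphic functions on this half-plane, define

$$
(\mathcal K\varphi)(z)=\big\langle e^{-s(T+\tau)}\omega^{-b}\varphi(z')\big\rangle,\qquad {\rm Re}\,s>s_-,
$$

where $s_-<0$ is the abscissa of convergence of $\tilde f\tilde h$. For each $(T,\tau)$ the operator is compact by Montel's theorem, so the average $\mathcal K$ is compact. It is locally bounded and pointwise holomorphic in $(\varepsilon,s)$, and hence holomorphic in norm.

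Take $\varepsilon$ and $s$ real. By (b) and Eq. (16), $\mathcal K^n1\asymp\rho^n$ uniformly on the positive axis. A non-zero holomorphic function cannot vanish on this whole axis. So the spectral radius is $\rho$, and eigenvalues of modulus $\rho$ have no Jordan blocks. The Cesàro means of $\rho^{-n}\mathcal K^n1$ therefore converge to an eigenfunction $\varphi_0$ with eigenvalue $\rho$. It lies between positive constants on the axis.

Let $\varphi$ be any eigenfunction with eigenvalue $\rho$. By the eigenvalue equation, $\varphi/\varphi_0$ extends continuously to $[0,\infty]$ and equals a weighted average of its values at the images $z'$. The set where its real part is maximal is thus closed and invariant under each cycle with $(T,\tau)$ in the support. Iterating one such positive matrix shows that this set contains the Perron direction of that matrix. The same holds for the minimum, and for the imaginary part. Hence $\varphi/\varphi_0$ is constant.

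The eigenvalue $\rho$ is therefore simple and isolated. It is continuous by Eq. (16), and analytic by the perturbation theory of simple eigenvalues [19]. By (a), $\rho$ is within a factor $c^{\pm b}$ of $\tilde f\tilde h$, so it runs from $\infty$ to $0$ as $s$ runs over $(s_-,\infty)$. Since $\ln\rho$ is convex in $s$, we have $\partial_s\rho<0$. The implicit function theorem gives a unique analytic root $\Phi(\varepsilon)>s_-$.

**Fixed observation time.** Set $s=\Phi(\varepsilon)$. Define a law $Q$ by reweighting each cycle with $e^{-s(T+\tau)}\omega^{-b}\varphi_0(z')/\varphi_0(z)$. Given the past, the next cycle then has a distribution within constant factors of $e^{-s(T+\tau)}f(T)h(\tau)$.

Let $S(a)={\rm Prob}(T+\tau>a)$. By Eqs. (5) and (7) and bound (a), the unfinished cycle contributes only a bounded factor, so

$$
C(k,t)\asymp e^{st}\sum_{n\ge0}\big\langle\mathbf 1_{t_n\le t}\,e^{-s(t-t_n)}S(t-t_n)\big\rangle_Q .
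$$

Under $Q$, each cycle lasts longer than one time unit with conditional probability bounded below. The mean number of $t_n$ in any unit interval is thus bounded. Since $s>s_-$, the function $e^{-sa}S(a)$ decays exponentially, and the sum is bounded above.

The cycle lengths also have uniform exponential tails under $Q$. So there is an $a_0$ such that, for every $t$, some $t_n$ lies in $[t-a_0,t]$ with probability at least $1/2$. Since $S(a_0)>0$, the sum is bounded below. This proves Eq. (17).

By (a) and (b), Eq. (17) remains true if the average is restricted to an event of positive probability on finitely many initial cycles of bounded length.

## Appendix B: Lower bound on the linear branches

Linear branches caused by an extreme eigenvalue are familiar for Gaussian quadratic forms [20]. Here that eigenvalue depends on the random protocol. Since $m$ has no zero in $\mathcal D$, all $\mu_i$ in Eq. (25) lie in $[-1/(1+k_c),1/k_c]$. We first show that both ends can be approached.

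Outside $\mathcal D$, Eqs. (4)–(6) still give the weighted density, proportional to $y^{-1/2}e^{-mx^2/2y}$, as long as $y>0$. Once $y$ becomes negative, the Gaussian integral over the position at the preceding switch diverges. The generating function of that protocol is then infinite at all later times, so $k\mu_i\ge1$ for some $i$.

Fix $\kappa>0$ and take $k=k_c+\kappa$, so that $\varepsilon<0$. A long first EP brings $v$ close to $(0,1)$. Let it be followed by resets of total duration $L$, separated by very short EPs. Then $v$ is close to

$$
\big(\varepsilon(1-e^{-2\lambda_VL}),\,e^{-2\lambda_VL}\big),
$$

and $y<0$ if $L$ is large. For $k=-1-k_c-\kappa$, the long first EP alone makes $y$ negative, because $\lambda_V+k\delta<0$ in Eq. (5).

Since $f$ is positive, such protocols form an event $E$ of positive probability, involving finitely many cycles of bounded length. On $E$, for all large $t$,

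$$
\mu_{\max}\ge\frac1{k_c+\kappa},\qquad \mu_{\min}\le-\frac1{1+k_c+\kappa}.
$$

Write $W=\mu_{\max}\Gamma+W'$. For fixed $k\in\mathcal D$, the factor $1-k\mu_{\max}$ lies between positive constants. Appendix A therefore gives

$$
\langle e^{kW'}\mathbf 1_E\rangle=\langle(1-k\mu_{\max})^bm^{-b}\mathbf 1_E\rangle\asymp e^{t\Lambda(k)}.
$$

On $E$, the variable $W'/t$ thus obeys the Gärtner–Ellis lower bound with rate $\mathcal I(w')$ at every $|w'|<w_c$.

Now let $w\ge w_c$. Given the protocol, $\Gamma$ is independent of $W'$. The term $\mu_{\max}\Gamma$ falls within one unit of $(w-w')t$ with probability at least $e^{-(k_c+\kappa)(w-w')t-o(t)}$, uniformly on $E$. For every neighbourhood $O$ of $w$, it follows that

$$
\liminf_{t\to\infty}\frac1t\ln{\rm Prob}(W/t\in O)\ge-\mathcal I(w')-(k_c+\kappa)(w-w').
$$

Letting $\kappa\to0$ and $w'\to w_c$ gives $-(k_cw-s_*)=-\mathcal I(w)$. The same argument with $\mu_{\min}$ covers $w\le-w_c$.

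## References

[1] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[2] M. R. Evans, S. N. Majumdar and G. Schehr, J. Phys. A **53**, 193001 (2020).

[3] B. Besga, A. Bovon, A. Petrosyan, S. N. Majumdar and S. Ciliberto, Phys. Rev. Research **2**, 032029 (2020).

[4] K. S. Olsen, D. Gupta, F. Mori and S. Krishnamurthy, *Thermodynamic cost of finite-time stochastic resetting*, arXiv:2310.11267.

[5] F. Mori, K. S. Olsen and S. Krishnamurthy, Phys. Rev. Research **5**, 023103 (2023).

[6] H. Alston, L. Cocconi and T. Bertrand, *Non-equilibrium thermodynamics of diffusion in fluctuating potentials*, arXiv:2202.02630.

[7] D. Frydel, *Semi-Markovian switching in a fluctuating harmonic trap: An age-structured formulation*, arXiv:2607.05173.

[8] F. Herber, D. Gupta and S. Krishnamurthy, *Phase transitions in work fluctuations in correlated N-particle resets*, arXiv:2611.24318.

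[9] A. Ryabov *et al.*, arXiv:1302.0976; P. Chvosta *et al.*, *Statistics of work performed by optical tweezers with general time-variation of their stiffness*, arXiv:2003.07875.

[10] A. Pal and S. Sabhapandit, *Work fluctuations for a Brownian particle in a harmonic trap with fluctuating locations*, arXiv:1212.0704.

[11] G. Verley, C. Van den Broeck and M. Esposito, New J. Phys. **16**, 095001 (2014).

[12] M. Guéneau, T. Schorlepp, S. N. Majumdar and G. Schehr, arXiv:2610.25072.

[13] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[14] C. Texier, arXiv:1907.08512; A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117.

[15] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983); B. Havret, arXiv:1804.06166.

[16] F. M. Dekking, Stoch. Process. Appl. **27**, 151 (1987).

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

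[18] D. Ruelle, Adv. Math. **32**, 68 (1979).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

[20] B. Bercu, F. Gamboa and A. Rouault, Stoch. Process. Appl. **71**, 75 (1997).
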